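\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{Bounded characteristic classes and the adjoint group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded cohomology, flat bundles, Lie groups, finite topological spaces, distortion, stable commutator length}

\begin{document}

\begin{abstract}
Chatterji, de Cornulier, Mislin and Pittet proved that the characteristic classes of flat bundles for a connected Lie group $G$ are all bounded exactly when the derived group of its radical is simply connected. We give a short proof. Under this condition every real characteristic class is pulled back from the adjoint semisimple quotient of $G$. For that quotient we obtain cocycles with finitely many values by replacing its nerve with finite topological spaces. We also reprove the characterizations by stable commutator length and distortion.
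\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected Lie group, $R$ is its radical, and $G^\delta$ is $G$ made discrete. For $A=\Z$ or $\R$ we write $x\mapsto x^\delta$ for the ring homomorphism
\[
H^*(BG,A)\to H^*(BG^\delta,A).
\]
The classes $x^\delta$ are the characteristic classes of flat $G$-bundles. They lie in the cohomology of the abstract group $G$, and such a class is called \emph{bounded} when some cocycle $G^n\to A$ representing it is a bounded function.

The question of which $x^\delta$ are bounded goes back to Milnor's inequality \cite{Mil} and to Dupont's work in degree two \cite{Dup}. Gromov \cite[p.~23]{Gro} showed that all of them are bounded for real linear algebraic groups, and Bucher \cite{Buc} showed that the cocycles can then be chosen to take finitely many values. On the other hand, Goldman \cite{Gol} found an unbounded class for the Heisenberg group modulo an infinite cyclic central subgroup. Chatterji, Mislin, Pittet and Saloff-Coste \cite{CMPS} proved that linearity of $R$ is sufficient for boundedness and that simple connectedness of $[R,R]$, in its Lie group topology, is necessary. The gap was closed by Chatterji, de Cornulier, Mislin and Pittet.

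\begin{theo}[\cite{CCMP}]\label{intro}
For a connected Lie group $G$ with radical $R$, the following are equivalent.
\begin{enumerate}
\item The class $x^\delta$ is bounded for every $x\in H^*(BG,\R)$.
\item The group $[R,R]$ is simply connected.
\end{enumerate}
\end{theo}

In \cite{CCMP} the passage from (2) to (1) goes through distortion and then through stable commutator length. It uses a gap theorem and a continuity theorem for stable commutator length, the Barge--Ghys formula for the $\ell_1$-seminorm and the Hahn--Banach theorem. It also imports from \cite{CMPS} the semisimple case and the step to higher degrees.

We replace all of this by two statements with short proofs. Let $Q$ be the quotient of $G/R$ by its center, and let $p:G\to Q$ be the projection.

\begin{theo}\label{pullback}
If $[R,R]$ is simply connected, then for each $x\in H^*(BG,\R)$ there is a class $y\in H^*(BQ,\R)$ with $x^\delta=p^*(y^\delta)$.
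\end{theo}

\begin{theo}[Gromov, Bucher]\label{finite}
Let $H$ be a semi-algebraic subgroup of ${\rm GL}(m,\R)$ and let $y\in H^n(BH,\R)$. Then $y^\delta$ is represented by a cocycle $H^n\to\R$ with finitely many values.
\end{theo}

The group $Q$ is semi-algebraic, so together these give the implication from (2) to (1). The point of Theorem~\ref{pullback} is that no estimate is needed. Since $G^\delta$ is discrete we may use discontinuous homomorphisms, and the divisibility of $\R$ supplies them. Special cases were known: solvable groups are treated in \cite{Gol,CMPS}, and the degree two case with $\pi_1(G/R)$ finite is deduced from Theorem~\ref{intro} in \cite[Lemma 4.2]{CMP}.

Theorem~\ref{finite} is not new, but we prove it too, so that no boundedness theorem is taken on trust. Like Bucher we use semi-algebraic triangulations. We shorten the argument by collapsing each cell to a point, which gives finite spaces in the sense of McCord \cite{McC}. We have not seen this device applied to the problem before.

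Beyond standard Lie theory and algebraic topology, we quote only the triangulation theorem and McCord's criterion for weak equivalences. Both are stated in Section~\ref{sec:finite}. No result of \cite{CCMP} or \cite{CMPS} is assumed, and ideas borrowed from these papers are credited where they occur.

Section~\ref{sec:scl} states the full form of the criterion (Theorem~\ref{main}), which includes conditions on distortion and stable commutator length. Sections~\ref{sec:adjoint} and~\ref{sec:finite} prove Theorems~\ref{pullback} and~\ref{finite}. Section~\ref{sec:proof} proves Theorem~\ref{main}; its first two paragraphs establish Theorem~\ref{intro}.

\section{Commutator length and distortion}\label{sec:scl}

Let $\tG$ be the universal cover of $G$ and $\tR$ its radical. We regard the finitely generated abelian group $\Gamma=\pi_1(G)$ as a central subgroup of $\tG$. We shall use the following standard facts (see \cite{Hoc}).
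\begin{itemize}
\item There is a Levi decomposition $\tG=\tR\rtimes L$, with $L$ simply connected and semisimple. The group $\tR$ is contractible and torsion-free.
\item The derived group of a simply connected Lie group is closed and simply connected, its Lie algebra is the derived algebra, and the quotient is a vector group.
\end{itemize}
In particular $V=\tG/[\tG,\tG]$ is a vector group. Also $[\tR,\tR]$ is the universal cover of $[R,R]$, so that
\begin{equation}\label{pi1}
\pi_1([R,R])=\Gamma\cap[\tR,\tR].
\end{equation}

For $g\in[\tG,\tG]$, write $\cl(g)$ for the least $k$ such that $g$ is a product of $k$ commutators $[a,b]=aba^{-1}b^{-1}$ in $\tG$, and put $\scl(g)=\lim_n\cl(g^n)/n$. Let $d$ be the distance of a left-invariant Riemannian metric on $\tG$. For $g\in\tG$ put
\[
\tau(g)=\lim_{n\to\infty}\frac{d(e,g^n)}{n}=\inf_{n\ge1}\frac{d(e,g^n)}{n},
\]
the two expressions being equal by subadditivity. We call $g$ \emph{distorted} if it has infinite order and $\tau(g)=0$.

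\begin{theo}[{\cite[Theorem 2.1]{CCMP}}]\label{main}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item The class $x^\delta$ is bounded for every $x\in H^*(BG,\Z)$.
\item The group $[R,R]$ is simply connected.
\item No element of $\Gamma$ is distorted in $\tG$.
\item Every $z\in\Gamma\cap[\tG,\tG]$ of infinite order has $\scl(z)>0$.
\end{enumerate}
\end{theo}

It makes no difference whether (1) is stated over $\Z$ or over $\R$, as is well known (compare \cite[Lemma 29]{CMPS}). In one direction, $H^*(BG,\R)$ is spanned by integral classes, since $BG$ has finite type. In the other, suppose that an integral cocycle is of the form $c=b+\partial u$, with $b$ a bounded real cocycle. Then
\[
c-\partial\lfloor u\rfloor=b+\partial(u-\lfloor u\rfloor)
\]
is both integral and bounded. So Theorem~\ref{main} contains Theorem~\ref{intro}, and from now on cohomology has real coefficients.

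We need two elementary lemmas. The first is the usual averaging argument for amenable groups (compare \cite{Joh}).

\begin{lemma}\label{mean}
Let $f:\tR\to\R$ be a function such that $g\mapsto f(gh)-f(g)$ is bounded for each $h\in\tR$. If $z\in[\tR,\tR]$ and $t\in\R$ satisfy $f(gz)=f(g)+t$ for all $g$, then $t=0$.
\end{lemma}

\begin{proof}
As a discrete solvable group, $\tR$ has a right-invariant mean. Let $\chi(h)$ be the mean of $g\mapsto f(gh)-f(g)$. Averaging the identity
\[
f(ghk)-f(g)=\bigl(f(ghk)-f(gh)\bigr)+\bigl(f(gh)-f(g)\bigr)
\]
shows that $\chi$ is a homomorphism to $\R$. Hence $t=\chi(z)=0$.
\end{proof}

The second lemma is needed only to relate (4) to (3). It extends the classical fact that commutator length is locally bounded, which is also used in \cite{CCMP}.

\begin{lemma}\label{cl}
There is a constant $C$ such that $\cl(g)\le C(1+d(e,g))$ for all $g\in[\tG,\tG]$. Consequently $\scl(g)\le C\tau(g)$.
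\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be a basis of a complement to $[\mathfrak g,\mathfrak g]$ in the Lie algebra $\mathfrak g$ of $\tG$. The span of the vectors $\Ad(a)Y-Y$ contains $[\mathfrak g,\mathfrak g]$, as one sees by differentiating in $a$. So for suitable $a_j\in\tG$ and $Y_j\in\mathfrak g$, finite in number, the map
\[
(s,t)\mapsto\prod_i\exp(s_iX_i)\prod_j[a_j,\exp(t_jY_j)]
\]
is a submersion at the origin, and its image contains a ball around $e$. Cutting a geodesic from $e$ to $g$ into short pieces, we can therefore write $g$ as a product of $M\le C(1+d(e,g))$ factors, each a commutator or of the form $\exp(sX_i)$.

A commutator can be moved to the right end of a product, because its conjugates are commutators. An exponential factor $x$ can be moved to the left past any block $u$ at the cost of one commutator, because $ux=xu[u^{-1},x^{-1}]$. Sorting the exponential factors by index, with at most one move for each, gives
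\[
g=\exp(s_1X_1)\cdots\exp(s_kX_k)\,w,\qquad\cl(w)\le M.
\]
The $X_i$ project to a basis of $V$ and $g$ projects to $0$. So all $s_i$ vanish and $g=w$.
\end{proof}

\section{Reduction to the adjoint group}\label{sec:adjoint}

Let $v:\tG\to V$ and $s:\tG\to L$ be the projections, and let $Z$ be the center of $L$. Then $Q=L/Z$ and $\pi_1(Q)=Z$. The map $s$ covers $p$, and it restricts to $p_*:\Gamma\to Z$.

We first recall how classes of degree two look on $G^\delta$. Since $B\tG$ is $2$-connected, transgression in the fibration $B\Gamma\to B\tG\to BG$ gives a natural identification
\[
\Hom(\Gamma,\R)=H^2(BG,\R).
\]
By naturality, $\phi^\delta$ is the transgression of $\phi\in\Hom(\Gamma,\R)$ for the central extension $\Gamma\to\tG^\delta\to G^\delta$. It is therefore given by the usual formula \cite[(1.6.6)]{NSW}. Choose a function $f:\tG\to\R$ with
\begin{equation}\label{equiv}
f(gz)=f(g)+\phi(z)\qquad(g\in\tG,\ z\in\Gamma).
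\end{equation}
Then $\partial f(g,h)=f(g)+f(h)-f(gh)$ descends to a cocycle on $G$, which represents $\phi^\delta$ up to a conventional sign. We may add to $f$ any function on $G$, so every cocycle in that class arises in this way. This proves the next lemma, which is well known; see \cite{KM} for a systematic treatment.

\begin{lemma}\label{two}
Let $\phi\in\Hom(\Gamma,\R)$.
\begin{enumerate}
\item[(a)] If $\phi$ extends to a homomorphism $\tG\to\R$, continuous or not, then $\phi^\delta=0$.
\item[(b)] If $\phi^\delta$ is bounded, then there is a function $f$ satisfying \eqref{equiv} for which $\partial f$ is bounded. \qed
\end{enumerate}
\end{lemma}

The following observation also appears in the proof of \cite[Proposition 4.1]{CCMP}.

\begin{lemma}\label{inj}
The kernel of $(v,s):\Gamma\to V\times Z$ is contained in $[\tR,\tR]$.
\end{lemma}

\begin{proof}
Let $W$ be the vector group $\tR/[\tR,\tR]$. By complete reducibility, the subspace $W^L$ of fixed vectors has an $L$-invariant complement $W'$. Hence
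\[
\tG/[\tR,\tR]=W^L\times(W'\rtimes L).
\]
An element of the kernel is central and lies in $\tR$, so its image lies in the first factor. It is a product of commutators, so its image also lies in the second factor. Thus its image is trivial.
\end{proof}

The last lemma is a variant of a result of \cite{CMPS} (Theorem 1.4 in the arXiv version).

\begin{lemma}\label{gen}
The ring $H^*(BG,\R)$ is generated by $H^2(BG,\R)$ and $p^*H^*(BQ,\R)$.
\end{lemma}

\begin{proof}
Consider the fibration $B\tG\to BG\to K(\Gamma,2)$. The real cohomology of the base is a polynomial ring on generators of degree two. That of the fiber is concentrated in even degrees, as it is for the classifying space of any connected Lie group \cite{Bor}. So the Serre spectral sequence degenerates, and $H^*(BG,\R)\to H^*(B\tG,\R)$ is onto.

Applied to $Q$, this shows that $H^*(BQ,\R)\to H^*(BL,\R)$ is onto. Since $\tR$ is contractible, $s$ induces an isomorphism $H^*(BL,\R)\cong H^*(B\tG,\R)$. Thus $p^*H^*(BQ,\R)$ already restricts onto the cohomology of the fiber $B\tG$. By the Leray--Hirsch theorem it generates $H^*(BG,\R)$ as a module over $H^*(K(\Gamma,2),\R)$.
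\end{proof}

\begin{proof}[Proof of Theorem~\ref{pullback}]
The classes $p^*(y^\delta)=(p^*y)^\delta$ form a subring. By Lemma~\ref{gen} it is therefore enough to treat a class $\phi\in\Hom(\Gamma,\R)$ of degree two.

By \eqref{pi1} and Lemma~\ref{inj}, the map $(v,s)$ embeds $\Gamma$ in the abelian group $V\times Z$. As $\R$ is divisible, $\phi$ extends to a homomorphism of abstract groups $V\times Z\to\R$. This means that
\[
\phi=\chi\circ v+\psi\circ s\quad\text{on }\Gamma,
\]
with $\chi\in\Hom(V,\R)$ and $\psi\in\Hom(Z,\R)=H^2(BQ,\R)$. So $\phi-p^*\psi$ extends to the homomorphism $\chi\circ v$ of $\tG$. Lemma~\ref{two}(a) now gives $\phi^\delta=p^*(\psi^\delta)$.
\end{proof}

\begin{rema}
One cannot always take $\chi$ continuous. Following \cite{CMPS}, let $\tG$ be the product of the Heisenberg group with $\R$. Let $\Gamma$ be generated by $(e,1)$ and $(c,\sqrt2)$, where $c\ne e$ is central. Then $Z$ is trivial, and $v$ embeds $\Gamma\cong\Z^2$ densely in a line.
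\end{rema}

\section{A finite model for the nerve}\label{sec:finite}

We quote two theorems.

\smallskip\noindent
\emph{Triangulation} \cite[Chapter 8, (2.9)]{vdD}. Let $X$ be a semi-algebraic set, with finitely many semi-algebraic subsets given. Then $X$ is semi-algebraically homeomorphic to a union of open simplices of a finite simplicial complex, in such a way that each given subset corresponds to a union of open simplices. We call the subsets of $X$ corresponding to the open simplices its \emph{cells}.

\smallskip\noindent
\emph{McCord's criterion} \cite[Theorem 6]{McC}. A continuous map $q:X\to P$ is a weak homotopy equivalence if $q^{-1}(U)\to U$ is one for every $U$ in some basis of the topology of $P$.

\smallskip
The next lemma is McCord's construction, applied to a complex from which some faces may be missing.

\begin{lemma}\label{collapse}
Let $X$ be triangulated as above, and let $P$ be its finite set of cells, with the quotient topology. Then $X\to P$ is a weak homotopy equivalence.
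\end{lemma}

\begin{proof}
The closure of a cell in $X$ is the union of those of its faces that belong to $P$. So the smallest open subset of $P$ containing a cell $\sigma$ is the set $U_\sigma$ of cells having $\sigma$ as a face, and these sets form a basis. The space $U_\sigma$ is contractible: the homotopy which is the identity for $t<1$ and the constant map $\sigma$ for $t=1$ is continuous. The preimage of $U_\sigma$ is contractible too, being star-shaped about any point of $\sigma$. McCord's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The nerve of $H$ consists of the semi-algebraic sets $H^k$ and the face maps $d_0,\dots,d_k:H^k\to H^{k-1}$. Each face map omits an entry or multiplies two adjacent entries, so it is polynomial.

Triangulate $H^0,H^1,H^2,\dots$ in turn, requiring that $d_i^{-1}(\sigma)$ be a union of cells of $H^k$ for every $i$ and every cell $\sigma$ of $H^{k-1}$. Let $P_k$ be the finite space of cells of $H^k$. Each $d_i$ maps each cell into a cell, so it descends to a continuous map $P_k\to P_{k-1}$. These maps inherit the face identities, since $H^k\to P_k$ is onto. We obtain a map of double complexes of singular cochains
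\[
C^l(P_k,\R)\to C^l(H^k,\R)\qquad(k,l\ge0),
\]
in which the differential in the $k$ direction is $\sum_i(-1)^id_i^*$. By Lemma~\ref{collapse} it is a quasi-isomorphism for each fixed $k$. Hence it is a quasi-isomorphism of total complexes.

The total complex on the right computes $H^*(BH,\R)$, naturally in the group \cite[Chapter 5]{DupBook}. Projection to the row $l=0$ is a chain map onto the complex of all functions $H^k\to\R$, that is, onto the bar complex of the abstract group. This row does not depend on the topology of $H$, and for $H^\delta$ the projection induces the usual identification of $H^*(BH^\delta,\R)$ with group cohomology. So if a total cocycle represents $y$, its component in $C^0(H^n,\R)$ represents $y^\delta$.

We may choose a total cocycle that comes from the left-hand side. Its component in $C^0(H^n,\R)$ then factors through the finite set $P_n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

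\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(2) implies (1).} The group $Q$ is the identity component of the automorphism group of the Lie algebra of $L$. It is thus a connected component of a real algebraic group, and so it is semi-algebraic. By Theorem~\ref{pullback}, each $x^\delta$ is of the form $p^*(y^\delta)$. By Theorem~\ref{finite}, $y^\delta$ is bounded, and hence so is $x^\delta$.

\smallskip
\emph{(1) implies (2).} Suppose that $z\in\Gamma\cap[\tR,\tR]$ is nontrivial. It has infinite order, so $\phi(z)=1$ for some $\phi\in\Hom(\Gamma,\R)$. Lemma~\ref{two}(b) gives a function $f$ with $\partial f$ bounded and $f(gz)=f(g)+1$. Its restriction to $\tR$ contradicts Lemma~\ref{mean}. By \eqref{pi1}, $[R,R]$ is simply connected.

\smallskip
\emph{(1) implies (4).} This is the easy half of Bavard's duality \cite{Bav}. Let $z\in\Gamma\cap[\tG,\tG]$ have infinite order. As before, there is a function $f$ with $f(gz)=f(g)+1$ and $|\partial f|\le D$ for some $D>0$. Then $|f(e)|\le D$, and $|f(g)+f(g^{-1})|\le2D$ for all $g$. A product $w$ of $k\ge1$ commutators has $4k$ letters, which form $2k$ inverse pairs. So $|f(w)|\le(4k-1)D+4kD$. Therefore
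\[
n=f(z^n)-f(e)\le 8D\cl(z^n)\qquad(n\ge1),
\]
and $\scl(z)\ge1/(8D)$.

\smallskip
\emph{(4) implies (3).} Let $z\in\Gamma$ have infinite order. If $v(z)\neq0$, then $\tau(z)>0$, because $v$ is a Lipschitz homomorphism to a vector group. If $v(z)=0$, then $z\in[\tG,\tG]$, and Lemma~\ref{cl} gives $C\tau(z)\ge\scl(z)>0$.

\smallskip
\emph{(3) implies (2).} We show that a nontrivial $z\in\Gamma\cap[\tR,\tR]$ is distorted. This fact is due to \cite[Proposition 19]{CMPS}; here we get it by the familiar device of averaging a Busemann-type function. Put $t=\tau(z)$ and
\[
f(g)=\inf_{n\in\Z}\bigl(d(g,z^n)+nt\bigr).
\]
Since $d(e,z^n)\ge|n|t$, we have $f(g)\ge-d(e,g)$, so $f$ is finite. It is $1$-Lipschitz, and so $|f(gh)-f(g)|\le d(e,h)$. As $z$ is central, $d(gz,z^n)=d(g,z^{n-1})$, which gives $f(gz)=f(g)+t$. Lemma~\ref{mean} shows that $t=0$. Since $z$ has infinite order, it is distorted. Thus (3) forces the group in \eqref{pi1} to be trivial.
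\end{proof}

\end{document}
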